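# Homogenization of Generalized Langevin Equations with Arbitrary Integrable Memory: Optimal Rates and the Range of Scalings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a homogenization theorem for generalized Langevin equations with state-dependent coefficients, any integrable memory kernel and any stationary Gaussian noise with integrable covariance. The noise-induced drift is given explicitly. For causal noise we obtain the optimal rate of uniform convergence. The inertial, memory and correlation times may vanish at different rates, provided that the memory time is at most of the order of the inertial time or the friction has an instantaneous part. We show that this restriction cannot be dropped, and that moments need not converge. The results are applied to thermophoresis.

**Keywords:** generalized Langevin equation, small mass limit, noise-induced drift, delay equations, thermophoresis

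## 1 Introduction

A particle in a complex medium feels a drag that depends on its past velocities, and a random force that is correlated in time. When the inertial, memory and correlation times are short, its position should approximately solve an Itô equation. In an inhomogeneous medium that equation contains an extra drift, which records how the three times compare.

Lim and Wehr [1, Theorem 2] proved this for bounded coefficients, when the three times vanish at the same rate and the kernel and covariance are Bohl functions (exponential polynomials). Their convergence is in probability, without a rate. Their method, also used in [2, 3], embeds the equation in a finite-dimensional Markov system, and so excludes power-law kernels. Nguyen [4] treats power laws that are infinite sums of exponentials, with constant friction and noise coefficients.

More is known without memory. State-dependent friction is treated in [5]. Cerrai, Flandoli and Xie [6] allow Ornstein–Uhlenbeck noise with any ratio of mass to correlation time, extending the constant-friction results of [7]. For white noise, Li, Xie, Yang and Zhang [8] identify the fixed-time error at order $\sqrt\epsilon$ and observe that the normalized error is not tight in path space.

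The main result of this paper, Theorem 2, needs no Markovian embedding. Together with Section 5, it improves on [1] in four ways.

1. The kernel is any finite matrix measure, the noise covariance is any integrable one, and the coefficients may be unbounded.
2. For causal noise and short tails, the uniform error has exact order $\sqrt{\epsilon\log(1/\epsilon)}$. For tails of order $t^{-\alpha}$ with $\alpha<1/2$, the optimal bound is $\epsilon^\alpha$.
3. A scaling with three independent exponents is introduced in [1], where only equal exponents are treated. We determine the exponents for which a general theorem holds.
4. The final remark of [1] leaves open whether the convergence holds in $L^p$. It does for dissipative equations, and fails in general.

The proof freezes the coefficients, as in the parametrix method, and turns the equation into a mixture of equations with small delays. These are estimated by controlled paths and sewing [9, 10], using delayed iterated integrals as in [11]. Related small-delay and small-mass corrections appear in [12, 13].

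Section 2 introduces the model. Section 3 states a limit theorem for delay equations, which is proved in the Appendix. Section 4 contains the main theorem, and Section 5 treats scalings and optimality. Section 6 applies the results to thermophoresis, and Section 7 concludes.

## 2 Generalized Langevin Equations (GLEs)

### 2.1 GLEs with General Memory and Noise

The position $x_t\in\mathbb R^d$ solves
$$m\ddot x_t=F(x_t)-g(x_t)\int_{[0,t]}\kappa(ds)\,h(x_{t-s})\dot x_{t-s}+\sigma(x_t)\xi_t, \tag{1}$$
with given initial position $x_0$ and velocity $v_0$. The values of $g,h,\sigma$ are $d\times q$, $q\times d$ and $d\times k$ matrices. We take $x_0,v_0$ deterministic. Convergence in probability extends by conditioning to random data independent of the noise.

The kernel $\kappa$ is a finite $q\times q$ matrix measure on $[0,\infty)$. An atom at $0$ represents instantaneous friction. We write $|\kappa|$ for its total variation, $\hat\kappa$ for its Laplace transform, and
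$$K=\hat\kappa(0),\qquad \Theta=gKh.$$

The noise is $\xi_t=\int\phi(t-s)\,dW_s$, where $W$ is a two-sided Wiener process and $\phi\in L^2(\mathbb R)$ is a matrix function. We assume that the Fourier transform $\tilde\phi$ is continuous and that $R(t)=\mathbb E\,\xi_t\xi_0^*$ is integrable. Then $\tilde\phi$ is bounded, and we put $\Sigma=\tilde\phi(0)$. Every centered stationary Gaussian process with continuous integrable covariance has such a version: take $\tilde\phi=\tilde R^{1/2}$.

We call the noise *causal* if $\phi$ is integrable and vanishes on $(-\infty,0)$. The model of [1] has $\kappa(dt)=C_1e^{-\Gamma_1t}M_1C_1^*dt$ and the causal filter $\phi(t)=C_2e^{-\Gamma_2t}\Sigma_2$.

We call (1) *dissipative* if $h=g^*$, $g$ has rank $d$, and $\hat\kappa(z)+\hat\kappa(z)^*>0$ for $\operatorname{Re}z\ge0$.

### 2.2 Scaling and Statement of the Problem

Let $m,\tau_\kappa,\tau_\xi$ be positive functions of $\epsilon$ that tend to zero with $\epsilon$. Replace $\kappa$ by its image $\kappa_\epsilon$ under $t\mapsto\tau_\kappa t$, and $\phi$ by $\phi_\epsilon(t)=\tau_\xi^{-1}\phi(t/\tau_\xi)$. From now on $\xi$ is the rescaled noise, with covariance $R_\epsilon(t)=\tau_\xi^{-1}R(t/\tau_\xi)$, and $x^\epsilon$ is the solution of the rescaled equation. The problem is to approximate $x^\epsilon$ by a diffusion driven by $W$.

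We use the notation
$$\Psi(t)=\int_{-\infty}^tR_\epsilon(s)\,ds,\qquad \psi(t)=\begin{cases}\sqrt{t\log(e/t)},&0\le t\le1,\\ 1,&t\ge 1.\end{cases}$$
The function $\psi$ is concave, hence subadditive, and $\psi(t)\ge\min(1,\sqrt t)$.

## 3 Equations with Small Distributed Delays

**Notation.** Fix $T>0$. We write $x_{s,t}=x_t-x_s$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. The vectors $e_l$ form the standard basis of $\mathbb R^d$. Constants $C,c$ may depend on $p$, $T$ and the data, but not on $\epsilon$. Put $Z_t=\int_0^{\max(t,0)}\xi_s\,ds$.

For each $\epsilon$ let $(\Gamma,\pi)$ be a measure space. Each $\gamma\in\Gamma$ determines, measurably, an integer $n$, delays $a>0$ and $b_1,\dots,b_n\in[0,a]$, and functions $f_\gamma,F_\gamma$ on $(\mathbb R^d)^n$. Write
$$\mathbf x^\gamma_t=(x_{t-b_1},\dots,x_{t-b_n}),\qquad \bar f_\gamma(y)=f_\gamma(y,\dots,y),$$
and define $\bar F_\gamma$ likewise. Let $x$ be a locally absolutely continuous process, equal to $x_0$ for $t\le0$, such that
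$$\dot x_t=\int f_\gamma(\mathbf x^\gamma_t)\dot Z_{t-a}\,\pi(d\gamma)+U_t,\qquad U_t=\int F_\gamma(\mathbf x_t^\gamma)1_{t\ge a}\,\pi(d\gamma)+U^0_t. \tag{2}$$

**Assumption 1.** We have $\pi(\Gamma)\le C$. The function $f_\gamma$ is $C^2$, with
$$|f_\gamma|\le1,\qquad|\partial_if_\gamma|\le 1/n,\qquad|\partial_i\partial_jf_\gamma|\le1/n^2,$$
where $\partial_i$ is the derivative in the $i$th argument. The function $F_\gamma$ is bounded by $1$ and $1/n$-Lipschitz in each argument. Finally $|U^0|\le C$ and, for some deterministic $\Delta_0\to0$,
$$\int\psi(a)\,\pi(d\gamma)+\int_0^\infty|U^0_t|\,dt\le C\Delta_0 .$$

Define $A=\int\bar f_\gamma\,d\pi$, $\bar F=\int\bar F_\gamma\,d\pi$, $P(t)=\int\bar f_\gamma\Psi(t-a)\,d\pi$, and
$$S(y)=\int\sum_{i=1}^n\sum_{l=1}^d\partial_{i,l}f_\gamma(y,\dots,y)\,P(a-b_i)^*e_l\;\pi(d\gamma). \tag{3}$$
Here $\partial_{i,l}$ differentiates in coordinate $l$ of argument $i$. The functions $A$, $DA$, $\bar F$ and $S$ are bounded and Lipschitz, uniformly in $\epsilon$.

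**Theorem 1.** *Under Assumption 1, let $X$ solve $dX=(\bar F+S)(X)\,dt+A(X)\Sigma\,dW$ with $X_0=x_0$.*

*(a) The $2/5$-Hölder norm of $x$ on $[0,T]$ is bounded in every $L^p$, uniformly in $\epsilon$.*

*(b) $\sup_{t\le T}|x_t-X_t|\to0$ in probability.*

*(c) If the noise is causal and $x$ is adapted to the increments of $W$, then for every $p<\infty$*
$$\Big\|\sup_{t\le T}|x_t-X_t|\Big\|_p\le C\Big(\Delta_0+\int\psi(t)|\phi_\epsilon(t)|\,dt\Big).$$

## 4 Homogenization for Generalized Langevin Dynamics

For $y\in\mathbb R^d$, the *frozen resolvent* $r_y$ is the matrix solution on $[0,\infty)$ of
$$m\dot r+(g(y)\kappa_\epsilon h(y))*r=0,\qquad mr(0)=I.$$
Its Laplace transform is $(mzI+g(y)\hat\kappa(\tau_\kappa z)h(y))^{-1}$.

**Assumption 2.** $F$ is locally Lipschitz, and $g,h,\sigma$ are $C^2$.

**Assumption 3.** For every ball $\mathsf B$, $\ \limsup_{\epsilon\to0}\sup_{y\in\mathsf B}\int_0^\infty|r_y(t)|\,dt<\infty$.

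Assumption 3 implies that $\Theta$ is invertible, with $\int_0^\infty r_y=\Theta(y)^{-1}$. Section 5.1 derives it from spectral conditions. With all coefficients evaluated at $y$, set
$$P(t)=\int_0^\infty r_y(s)\sigma\Psi(t-s)\,ds,\qquad Q(t)=\int_0^\infty P(t+s)\sigma^*r_y(s)^*\,ds,$$
$$S_\epsilon(y)=\Theta^{-1}\sum_{l=1}^d\Big[\partial_l\sigma\,P(0)^*-\partial_lg\int\kappa_\epsilon(ds)\,h\,Q(s)^*-gK\,\partial_lh\,Q(0)^*\Big]e_l. \tag{4}$$
This is a Green–Kubo formula. If $u=r_y*\sigma\xi$ is the stationary frozen velocity, then
$$P(t)=\int_{-\infty}^t\mathbb E\,u_s\xi_0^*\,ds,\qquad Q(t)=\int_{-\infty}^t\mathbb E\,u_su_0^*\,ds.$$
The drift $S_\epsilon$ depends only on the ratios of the three time scales.

Let $X^\epsilon$ solve
$$dX=(\Theta^{-1}F+S_\epsilon)(X)\,dt+(\Theta^{-1}\sigma)(X)\,\Sigma\,dW,\qquad X_0=x_0. \tag{5}$$
Finally, put
$$\Delta_0=\psi(m)+\int\psi\,d|\kappa_\epsilon|,\qquad \Delta=\Delta_0+\int\psi(t)|\phi_\epsilon(t)|\,dt .$$
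By dominated convergence $\Delta_0\to0$, and $\Delta\to0$ for causal noise.

**Theorem 2.** *Suppose Assumptions 2 and 3 hold. For a ball $\mathsf B\ni x_0$, let $T_{\mathsf B}$ be the minimum of $T$ and the exit time of $X^\epsilon$ from $\mathsf B$.*

*(a) With probability tending to one, $x^\epsilon$ exists up to $T_{\mathsf B}$, and $\sup_{t\le T_{\mathsf B}}|x^\epsilon_t-X^\epsilon_t|\to0$ in probability.*

*(b) If the noise is causal, $\Delta^{-1}\sup_{t\le T_{\mathsf B}}|x^\epsilon_t-X^\epsilon_t|$ is bounded in probability as $\epsilon\to0$.*

*(c) Suppose the noise is causal, $F$ is bounded and Lipschitz, $g,h,\sigma\in C_b^2$, and Assumption 3 holds with $\mathbb R^d$ in place of $\mathsf B$. Then there are events $\mathcal G_\epsilon$ such that, for every $p<\infty$ and small $\epsilon$,*
$$\mathbb P(\mathcal G_\epsilon^c)\le C(m+\tau_\kappa)^p,\qquad \Big\|1_{\mathcal G_\epsilon}\sup_{t\le T}|x^\epsilon_t-X^\epsilon_t|\Big\|_p\le C\Delta .$$
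*If moreover the equation is dissipative and the three scales are constant multiples of powers of $\epsilon$, the indicator can be omitted.*

**Remark 1.** Let the three scales be $O(\epsilon)$. If $|\kappa|$ and $|\phi|$ have finite moments of order $1/2$, then $\Delta=O(\sqrt{\epsilon\log(1/\epsilon)})$. If their masses beyond $t$ are $O(t^{-\alpha})$ with $\alpha<1/2$, then $\Delta=O(\epsilon^\alpha)$.

**Proof of Theorem 2.**

*Step 1: localization.* Compose all coefficients with a smooth bounded map that has bounded derivatives and is the identity within distance $1$ of $\mathsf B$. The new coefficients satisfy the global bounds in (c). The old and new solutions of (5) agree up to $T_{\mathsf B}$. The old and new solutions of (1) agree up to that time whenever the new error is less than $1$.

It therefore suffices to work under the global bounds. Equation (1) then has a unique global solution, by Picard iteration and Gronwall's inequality.

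*Step 2: an envelope for the resolvents.* We construct $w\ge0$ such that
$$\|y\mapsto r_y(t)\|_{C^2_b}\le w(t),\qquad\int w\le C,\qquad \int\chi w\le C\Big(\chi(m)+\int\chi\,d|\kappa_\epsilon|\Big). \tag{6}$$
The last bound is for every bounded, continuous, concave, nondecreasing $\chi$ with $\chi(0)=0$.

Regard the resolvent as a function $r_{G,H}$ of complex matrices $G,H$ replacing $g(y),h(y)$. For fixed $t$ it is entire in $(G,H)$. It satisfies
$$r_{G,H}=r_{G_0,H_0}+r_{G_0,H_0}*(G_0\kappa_\epsilon H_0-G\kappa_\epsilon H)*r_{G,H}. \tag{7}$$
By a Neumann series, $\int|r_{G,H}|\le C$ on a fixed bounded complex neighborhood $\mathcal U$ of the range of $(g,h)$. Put $w(t)=C\int_{\mathcal U}|r_{G,H}(t)|\,dG\,dH$. Cauchy's estimates and the chain rule give the first bound in (6), and Fubini's theorem gives the second.

For $\lambda>0$, let $r^\lambda$ and $\kappa^\lambda_\epsilon$ denote $r=r_{G,H}$ and $\kappa_\epsilon$ multiplied by $e^{-\lambda t}$. Taking Laplace transforms shows that
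$$r-r^\lambda=r^\lambda*\big(m\lambda\,\delta_0I+G(\kappa_\epsilon^\lambda-\kappa_\epsilon)H\big)*r .$$
Since $1-e^{-\lambda t}$ is comparable to $\min(1,\lambda t)$, this proves the third bound for $\chi(t)=\min(1,\lambda t)$ when $m\lambda\le 1$. When $m\lambda>1$ it follows from the second bound. Every admissible $\chi$ is a positive mixture of these functions, so (6) holds.

Integrating the equation for $r_y$ also gives $m|r_y(t)|\le C$.

*Step 3: freezing the coefficients.* Write $x=x^\epsilon$ and $v=\dot x$, with $x_t=x_0$ and $v_t=0$ for $t<0$. Put $\zeta_t=1_{t\ge0}(F(x_t)+\sigma(x_t)\xi_t)$ and $\kappa_\epsilon(d\beta)=\varkappa(\beta)|\kappa_\epsilon|(d\beta)$.

For fixed $y$, regard (1) as a perturbation of the equation with friction frozen at $y$, and apply variation of constants. The resulting identity holds for all $y$ and $t\ge0$, so we may choose $y=x_t$. This gives
$$v_t=mr_{x_t}(t)v_0+\int_0^\infty r_{x_t}(\alpha)\zeta_{t-\alpha}\,d\alpha+(\mathcal E_xv)_t, \tag{8}$$
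where
$$(\mathcal E_xv)_t=\iint E(\alpha,\beta;x_t,x_{t-\alpha},x_{t-\alpha-\beta})\,v_{t-\alpha-\beta}\,d\alpha\,|\kappa_\epsilon|(d\beta),$$
$$E(\alpha,\beta;y_0,y_1,y_2)=r_{y_0}(\alpha)\big[g(y_0)\varkappa(\beta)h(y_0)-g(y_1)\varkappa(\beta)h(y_2)\big].$$
Note that $E$ vanishes when $y_0=y_1=y_2$.

Let $L=L_0(m+\tau_\kappa)$. For $\alpha+\beta\le L$, multiply $E$ by a smooth cutoff in $(y_1-y_0,\,y_2-y_0)$. The cutoff equals $1$ when both differences are at most $\eta$, and vanishes when either exceeds $2\eta$. For $\alpha+\beta>L$, leave $E$ unchanged. Call the resulting kernel $\tilde E$ and the resulting operator $\tilde{\mathcal E}_x$. Then
$$\iint\sup_y|\tilde E|\,d\alpha\,d|\kappa_\epsilon|\le C\eta+C\iint_{\alpha+\beta>L}w(\alpha)\,d\alpha\,d|\kappa_\epsilon| .$$
Apply (6) with $\chi(t)=\min(1,t/L)$. It shows that the right side is at most $1/2$ for suitable $\eta$ and $L_0$, independent of $\epsilon$.

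Put $\bar E=\sup_y|\tilde E|+cw(\alpha)$, with $c$ so small that $\iint\bar E\le3/4$. The $C_b^2$ norm of $\tilde E$ is at most $C\bar E$, and $\bar E\le Cw(\alpha)$.

*Step 4: reduction to (2).* Replace $\mathcal E_x$ by $\tilde{\mathcal E}_x$ in (8) and solve for $v$ by the series $\sum_j\tilde{\mathcal E}_x^{\,j}$. We claim that the resulting equation has the form (2).

The terms containing $v_0$ make up $U^0$. They satisfy $|U^0|\le C$ and $\int|U^0|\le Cm$.

The remaining terms are indexed by $\gamma=(j;\alpha_1,\beta_1,\dots,\alpha_j,\beta_j,\alpha_0)$. They have $n=2j+2$ delays, namely the partial sums $0,\alpha_1,\alpha_1+\beta_1,\dots$, the last of which is $a$. The coefficient of $\dot Z_{t-a}$ is
$$\prod_{i=1}^j\tilde E(\alpha_i,\beta_i;y_{2i-2},y_{2i-1},y_{2i})\;r_{y_{2j}}(\alpha_0)\,\sigma(y_{2j+1}). \tag{9}$$
The force term is the same with $F$ in place of $\sigma$.

Each variable occurs in at most two factors. Hence (9) and its partial derivatives of order at most two are bounded by $Cw(\alpha_0)\prod_i\bar E(\alpha_i,\beta_i)$. Let $\pi$ have $n^2$ times this density with respect to $d\alpha_0\prod_i d\alpha_i\,|\kappa_\epsilon|(d\beta_i)$. Define $f_\gamma$ and $F_\gamma$ by dividing the coefficients by that density. Subadditivity of $\psi$ and (6) give
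$$\pi(\Gamma)\le C\sum_j(j+1)^2(3/4)^j,\qquad\int\psi(a)\,d\pi\le C\Delta_0\sum_j(j+1)^3(3/4)^j .$$
Thus Assumption 1 holds.

The right side of this modified equation depends only on the past of the path. It is Lipschitz in the supremum norm, with a locally integrable constant. So the equation has a unique solution $\tilde x$, which is adapted when the noise is causal. Theorem 1 applies to $\tilde x$.

*Step 5: removing the cutoff.* Let $\mathcal G_\epsilon$ be the event that $|\tilde x_{s,t}|<\eta$ for all $s\le t\le T$ with $t-s\le L$. By Theorem 1(a), $\mathbb P(\mathcal G_\epsilon^c)\le CL^p$ for every $p$.

Up to the first time at which $x$ has an increment of size $\eta$ over a time interval of length at most $L$, the cutoff is inactive. Up to that time $x$ solves the modified equation, and so equals $\tilde x$. Therefore $x=\tilde x$ on $[0,T]$ on the event $\mathcal G_\epsilon$.

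*Step 6: the limiting coefficients.* When all its arguments are equal, (9) vanishes for $j\ge1$, and its first derivatives vanish for $j\ge2$. Hence $A=\Theta^{-1}\sigma$ and $\bar F=\Theta^{-1}F$, and the two definitions of $P$ agree.

In (3), the term $j=0$ contributes
$$\sum_l\Big[\int\partial_lr_y(\alpha)\,\sigma P(\alpha)^*d\alpha+\Theta^{-1}\partial_l\sigma\,P(0)^*\Big]e_l .$$
For $j=1$, only derivatives of $E$ contribute, and integration over $\alpha_0$ turns $P$ into $Q$. The derivatives in $y_1$ and $y_2$ give the last two terms of (4). The derivative in $y_0$ gives
$$\sum_l\iint r_y(\alpha)\,\partial_l\big(g\,\kappa_\epsilon(d\beta)\,h\big)\,Q(\alpha+\beta)^*e_l\,d\alpha .$$
By (7), $\partial_lr_y=-r_y*\partial_l(g\kappa_\epsilon h)*r_y$, so this cancels the first term from $j=0$. Thus $S=S_\epsilon$, and Theorem 1 proves everything except the last sentence of (c).

*Step 7: dissipative equations.* Plancherel's theorem gives $\int_0^t(g^*v)\cdot\kappa_\epsilon*(g^*v)\ge0$. Multiplying (1) by $v$ and integrating, we obtain
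$$\sup_{t\le T}|v_t|\le|v_0|+2m^{-1}\int_0^T|\zeta_t|\,dt.$$
So $\|\sup_{t\le T}|x_t|\|_{2p}$ grows at most like a power of $1/\epsilon$, whereas $\mathbb P(\mathcal G_\epsilon^c)$ decays faster than every power. Since $\Delta\ge\sqrt m$, the Cauchy–Schwarz inequality removes the indicator. ∎

## 5 Scaling Regimes and Optimality

In this section $m=m_0\epsilon^\mu$, $\tau_\kappa=\tau_1\epsilon^\vartheta$ and $\tau_\xi=\tau_2\epsilon^\nu$, with positive constants and exponents.

### 5.1 Regimes in Which the Limit Exists

**Corollary 1.** *Let Assumption 2 hold, and let $\nu$ be arbitrary. Suppose that one of the following holds for all $y$ and all $\operatorname{Re}z\ge0$.*

*(i) $\vartheta\ge\mu$ and $\det(zI+g\hat\kappa(\rho z)h)\neq0$, where $\rho=\lim\tau_\kappa/m$.*

*(ii) $\vartheta<\mu$, $\kappa=\kappa_0\delta_0+\kappa_1(t)\,dt$, the eigenvalues of $g\kappa_0h$ have positive real parts, and $\det(g\hat\kappa(z)h)\ne0$.*

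*Then Assumption 3 holds, and $S_\epsilon$ converges locally uniformly to a limit $S_0$. If equation (5) with drift $S_0$ has a global solution $X$, then $\sup_{t\le T}|x^\epsilon_t-X_t|\to0$ in probability.*

A dissipative equation satisfies (i) whenever $\vartheta\ge\mu$. It satisfies (ii) whenever $\vartheta<\mu$ and $\kappa$ has the stated form with $\kappa_0+\kappa_0^*>0$.

**Proof.** We use the Paley–Wiener theorem [14, Theorem 2.4.1]. For a matrix function $\mathsf k\in L^1(0,\infty)$, the measure $\delta_0I+\mathsf k$ has a convolution inverse $\delta_0I+\mathsf n$ with $\mathsf n\in L^1$ if and only if $\det(I+\hat{\mathsf k}(z))\ne0$ for $\operatorname{Re}z\ge0$. As in any Banach algebra, the invertible elements form an open set on which inversion is continuous.

In case (i), let $\rho'=\tau_\kappa/m$. The function $mr_y(mt)$ has Laplace transform $(I+\hat{\mathsf k})^{-1}/(z+1)$, where
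$$\mathsf k(t)=g\int_{\rho's\le t}e^{-(t-\rho's)}\kappa(ds)\,h-e^{-t}I .$$
Translation is continuous in $L^1$, so $\mathsf k\in L^1$ depends continuously on $(\rho',y)\in[0,\infty)\times\mathbb R^d$. Hence $mr_y(m\,\cdot)$ converges in $L^1$, locally uniformly in $y$.

In case (ii), let $\rho'=\tau_\kappa/m\to\infty$ and $\mathsf p(t)=\rho'e^{-\rho'g\kappa_0h\,t}$. Then
$$\tau_\kappa r_y(\tau_\kappa\,\cdot)=(\delta_0I+\mathsf p*g\kappa_1h)^{-1}*\mathsf p .$$
The norm $\int|\mathsf p|$ is locally bounded in $y$, and $\mathsf p*g\kappa_1h\to(g\kappa_0h)^{-1}g\kappa_1h$ in $L^1$, locally uniformly in $y$. This gives Assumption 3. It also shows that $r_y$ is a sum of two terms, which converge in $L^1$ after rescaling by $m$ and by $\tau_\kappa$ respectively.

Now $\Psi(t)=\Psi_1(t/\tau_\xi)$, where $\Psi_1$ is fixed and continuous on $[-\infty,\infty]$. Formula (4) is a finite sum of integrals of $\Psi_1$ against copies of $r_y$ and $\kappa_\epsilon$. After the rescalings just described, the argument of $\Psi_1$ takes the following form:

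- In case (i), it is $m/\tau_\xi$ times a quantity with an almost everywhere nonzero limit.
- In case (ii), it is $(m\alpha+\tau_\kappa\beta)/\tau_\xi$, where each of $\alpha,\beta$ is either identically zero or almost everywhere nonzero.

In both cases the argument converges almost everywhere in $[-\infty,\infty]$, so $S_\epsilon$ converges pointwise. These functions are locally equi-Lipschitz by (3), so the convergence is locally uniform. Gronwall's inequality and stopping give $X^\epsilon\to X$, and Theorem 2(a) finishes the proof. ∎

**Remark 2.** For equal exponents, (i) is the spectral hypothesis of [1, Theorem 2], extended to the imaginary axis. The proof in [1] also needs this extension, and it cannot be omitted.

For example, take $d=2$, $F=0$, $h=\sigma=I$, $\kappa=e^{-t}I\,dt$, $\phi=e^{-t}1_{t\ge0}I$, all scales equal to $\epsilon$, and $g=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$. The determinant vanishes only at $\pm i$ and $-1\pm i$. The Wiener integral representing $x^\epsilon_t-x_0-\Theta^{-1}W_t$ then has an undamped oscillation in its kernel, so its variance does not tend to zero.

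### 5.2 What Cannot Be Improved

**Theorem 3.**

*(a) Under the hypotheses of Theorem 2(c), let $\mu=\vartheta=\nu=1$ and $\sigma(x_0)\Sigma\ne0$. Then for some $c>0$,*
$$\mathbb P\Big(\sup_{t\le T}|x^\epsilon_t-X^\epsilon_t|\ge c\sqrt{\epsilon\log(1/\epsilon)}\Big)\to1 .$$

*(b) For each $\alpha\in(0,1/2)$ there is a dissipative equation, with equal exponents and $\Delta=O(\epsilon^\alpha)$, whose error is at least $c\epsilon^\alpha$.*

*(c) For all $p,T>0$ there is an equation satisfying the hypotheses of Theorem 2(c), of Corollary 1(i) and of [1, Theorem 2], such that $\mathbb E|x^\epsilon_T|^p\to\infty$.*

*(d) Whenever $\vartheta<\mu$, and for every $\nu$, there is a dissipative scalar equation with constant coefficients, and with exponentially decaying kernel and covariance, for which $\sup_{t\le T}|x_t^\epsilon|$ is not bounded in probability as $\epsilon\to0$.*

**Proof.** (a) Let $\delta=\lambda\epsilon$ for a constant $\lambda>0$, and $t_j=j\delta$ for $0\le j\le\delta^{-1/2}$.

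We have $\|\xi_t\|_p\le C\sqrt{p/\epsilon}$ with $C$ independent of $p$. So (2) gives $\|\tilde x_{t_j,t_{j+1}}\|_p\le C\delta\sqrt{p/\epsilon}$. Take $p=\log(1/\epsilon)$ and apply Markov's inequality and a union bound. With probability tending to one, all these increments are at most $C\lambda\sqrt{\epsilon\log(1/\epsilon)}$.

On the other hand, $\|X^\epsilon_{t_j,t_{j+1}}-A(x_0)\Sigma W_{t_j,t_{j+1}}\|_4\le C\delta^{3/4}$. The maximum of these differences is $o(\sqrt\delta)$ in $L^4$. The Gaussian increments are independent and nonzero. Hence, with probability tending to one, some increment of $X^\epsilon$ exceeds $c\sqrt{\lambda\epsilon\log(1/\epsilon)}$.

The constants $C$ and $c$ do not depend on $\lambda$. Choosing $\lambda$ small proves (a).

In the remaining examples $d=1$ and $x_0=v_0=0$. In (b) and (c), all scales equal $\epsilon$ and $\phi=e^{-t}1_{t\ge0}$.

(b) Take $F=g=h=1$, $\sigma=0$ and $\kappa=\alpha(1+t)^{-1-\alpha}dt$. This density is a positive mixture of exponentials, so the equation is dissipative. Here $X_t=t$. Integrating (1) twice, we find that $y_t=x_t-t$ satisfies
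$$\epsilon y_T+\int_0^T\kappa_\epsilon*y=\int_0^T\!\!\int\min(t,s)\,\kappa_\epsilon(ds)\,dt-\epsilon T\ge\tfrac12T^2\kappa_\epsilon((T,\infty))-\epsilon T .$$
The left side is at most $(\epsilon+T)\sup_{t\le T}|y_t|$. The right side is at least $c\epsilon^\alpha$ for small $\epsilon$.

(c) Take $q=3$, $\kappa=e^{-t}I\,dt$, $F=0$, a constant $\sigma>0$, and
$$g(x)=(-1,\,2\cos x,\,2\sin x),\qquad h(x)=(1,\,2\cos x,\,2\sin x)^* .$$
Then $gh=3$, so the frozen equation does not depend on the position. It is stable, with characteristic polynomial $z^2+z+3$.

Let $y_t=x_{\epsilon t}$, and let $\xi^1_t=\sqrt\epsilon\,\xi_{\epsilon t}$, which has the law of the unscaled noise. Then
$$\ddot y_t=\int_0^te^{-(t-s)}\dot y_s\,ds+\beta_t+\sqrt\epsilon\,\sigma\xi^1_t,\qquad \beta_t=-4\int_0^te^{-(t-s)}\cos(y_t-y_s)\,\dot y_s\,ds .$$
Integration by parts gives $|\beta_t|\le4$. Thus $y=\mathsf p*(\beta+\sqrt\epsilon\,\sigma\xi^1)$, where
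$$\hat{\mathsf p}(z)=\frac{1+z}{z(z^2+z-1)}.$$
So $\mathsf p(t)\sim ce^{\lambda t}$ with $\lambda=(\sqrt5-1)/2$.

It follows that $|\mathsf p*\beta|\le Ce^{\lambda t}$. Also $\mathsf p*\xi^1$ is Gaussian, with standard deviation at least $ce^{\lambda t}$ for large $t$. Hence, for small $\epsilon$,
$$\mathbb P\big(|x_T^\epsilon|\ge e^{\lambda T/\epsilon}\big)\ge e^{-C/(\sigma^2\epsilon)},$$
with $C$ independent of $\sigma$. Choose $\sigma$ so that $\sigma^2p\lambda T>C$.

(d) Take $F=0$, $g=h=\sigma=1$ and $\kappa=e^{-t^2/2}dt$. Then
$$\hat\kappa(i\omega)=\sqrt{\pi/2}\,e^{-\omega^2/2}-iJ(\omega),$$
where $J(\omega)\sim1/\omega$ and $J'(\omega)=O(\omega^{-2})$ as $\omega\to\infty$. The real part is positive, so the equation is dissipative by the Poisson formula.

The imaginary part of $H(\omega)=im\omega+\hat\kappa(i\tau_\kappa\omega)$ vanishes at some $\omega_\epsilon\sim(m\tau_\kappa)^{-1/2}$. Since $\tau_\kappa/m$ grows like a power of $1/\epsilon$, we have $|H(\omega_\epsilon)|\le m$ for small $\epsilon$. For $\omega\ge\omega_\epsilon/2$ we have $|H'|\le Cm$. For $\omega<\omega_\epsilon/2$ we use $|H|\le m|\omega|+C$ and $m\omega_\epsilon^2\ge1$. Together these give
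$$|\omega H(\omega)|\le Cm\omega_\epsilon(1+|\omega-\omega_\epsilon|)^3\quad\text{for all real }\omega.$$
Fix a nonzero $\chi\in C_c^\infty(0,T)$ and test (1) against $\chi(t)e^{-i\omega_\epsilon t}$. Plancherel's theorem, applied to $x^\epsilon1_{[0,T]}$, yields
$$\Big|\int\chi(t)e^{-i\omega_\epsilon t}\xi_t\,dt\Big|^2\le C\frac m{\tau_\kappa}\int_0^T|x^\epsilon_t|^2dt .$$

Choose $\epsilon_n\to0$ along which $\tau_\kappa/m\ge n^3$. Let $\Omega_n$ be the value of $\tau_\xi\omega_\epsilon$ at $\epsilon_n$, and take
$$R(t)=e^{-|t|}\sum_nn^{-2}\cos(\Omega_nt).$$
At $\epsilon_n$, for large $n$, the spectral density of the rescaled noise is at least $n^{-2}(1+|\omega-\omega_{\epsilon_n}|^2)^{-1}$. So the left side above has expectation at least $cn^{-2}$, and $\mathbb E\int_0^T|x^{\epsilon_n}_t|^2dt\ge cn$.

These processes are centered Gaussian. Equivalence of Gaussian moments and the Paley–Zygmund inequality show that their norms are not bounded in probability. ∎

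## 6 Application to Thermophoresis

Let $\mathsf T(y)>0$ be a $C^2$ temperature field. The local fluctuation-dissipation relation reads
$$h=g^*,\qquad\sigma=\sqrt{k_B\mathsf T}\,g,\qquad\kappa(dt)=R(t)\,dt,\qquad\tau_\kappa=\tau_\xi .$$

**Corollary 2.** *Under this relation and Assumptions 2 and 3,*
$$S_\epsilon=k_B\mathsf T\sum_l\partial_l(\Theta^{-1})e_l+\tfrac12k_B\,\Theta^{-1}gN\,\nabla\mathsf T,\qquad N=\int_0^\infty\!\!\int_0^\infty R_\epsilon(s+t)\,g^*r_y(t)^*\,ds\,dt .$$

**Proof.** On the imaginary axis, $\hat r^{-1}+(\hat r^*)^{-1}=g\tilde R_\epsilon g^*$. So the frozen velocity has spectral density $k_B\mathsf T(\hat r+\hat r^*)$, and $\mathbb E\,u_tu_0^*=k_B\mathsf T\,r_y(t)$ for $t\ge0$. It follows that
$$P(0)^*=\sqrt{k_B\mathsf T}\,N,\qquad Q(s)^*=k_B\mathsf T\Big(\Theta^{-1}+\int_0^sr_y^*\Big),$$
$$\int\kappa_\epsilon(ds)\,g^*Q(s)^*=k_B\mathsf T\,(Kg^*\Theta^{-1}+N).$$
Substitute these into (4). The terms containing $\partial_lg\,N$ cancel, and the stated formula remains. ∎

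**Discussion.** At constant temperature, the drift is $k_B\mathsf T$ times the divergence of the mobility $\Theta^{-1}$. This is the familiar drift of the memoryless equation (see, for example, [15]). It holds in every dimension, and depends on the kernel only through $K$.

The shape of the kernel enters only through the thermophoretic term. For $d=1$, $g^2=\gamma$, $R(t)=\alpha e^{-\alpha|t|}$ and $\tau_\kappa=\tau_\xi=\tau$, that term is $k_B\mathsf T'\tau/(2\alpha m+\gamma\tau)$, in agreement with [1, Section 6.2].

## 7 Conclusions and Final Remarks

Integrability of the kernel and covariance, together with stability of the frozen equation, suffices for homogenization. Without instantaneous friction, a theorem covering all dissipative equations holds exactly when $\vartheta\ge\mu$.

Particular equations may still have limits when $\vartheta<\mu$, and we have not classified them. The rate is proved only for causal noise. Nonintegrable kernels and singular $\Theta$, which are associated with anomalous diffusion, are not treated.

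## Appendix: Proof of Theorem 1

Here $O(\cdot)$ denotes a bound in every $L^p$, uniform in $\epsilon$, in the delays and in times up to $T$. We enlarge $T$ by $1$ where needed. We write $z\otimes z'=zz'^*$ and $Z^c_t=Z_{t-c}$.

### A.1 Gaussian Estimates

Let $V$ be either $Z^a$ or, for causal noise, $V_t=\mathsf e\,W_{\max(t-a,0)-c}$, where $c\ge0$ and $\mathsf e$ is a matrix with $|\mathsf e|\le1$. Define the Riemann–Stieltjes integral
$$\mathbb A^{c'}_{s,t}=\int_s^tZ^{c'}_{s,u}\otimes dV_u .$$
Then
$$V_{s,t}=O(|t-s|^{1/2}),\qquad\mathbb A^{c'}_{s,t}=O(|t-s|). \tag{10}$$

To see this, note that the integral of a deterministic $\varphi$ against $dZ^{c'}$ or $dV$ is the Wiener integral of $\mathcal A\varphi$, for an operator $\mathcal A$ on $L^2$. This operator is composed of restriction to a half-line, translation, and a Fourier multiplier bounded by $\max(1,\sup|\tilde\phi|)$.

Thus $\mathbb A-\mathbb E\mathbb A$ is the double Wiener integral of $(\mathcal A_1\otimes\mathcal A_2)1_{\{s<u<u'<t\}}$, and its $L^2$ norm is at most $C|t-s|$. The mean is at most $C|t-s|\int|R|$ in the first case and $C|t-s|\int|\phi|$ in the second. Equivalence of moments on a Wiener chaos gives (10).

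### A.2 Moment Estimates

Define the remainder
$$D_{s,t}=x_{s,t}-\int f_\gamma(\mathbf x^\gamma_s)Z^a_{s,t}\,\pi(d\gamma).$$
Fix $\gamma$ and put $Y_t=f_\gamma(\mathbf x^\gamma_t)$. Let $\iota=(i,\gamma')$ be distributed according to $\pi_\gamma$, the product of $\pi$ and the uniform law on $\{1,\dots,n\}$. Write $a'$ for the delay $a$ of $\gamma'$, and $c_\iota=b_i+a'$. Define the bilinear map
$$Y'_s(\iota)(z\otimes z')=n\,\partial_if_\gamma(\mathbf x^\gamma_s)\big[f_{\gamma'}(\mathbf x^{\gamma'}_{s-b_i})z\big]\,z' .$$
Let $\bar Y'_\iota(y)$ be the same expression on the constant path $y$. Then (3) reads
$$S=\iint\bar Y'_\iota\,\Psi(a-c_\iota)\,d\pi_\gamma\,d\pi .$$

Put $D^Y_{s,t}z'=Y_{s,t}z'-\int Y'_s(\iota)(Z^{c_\iota}_{s,t}\otimes z')\,d\pi_\gamma$. Taylor's formula and Assumption 1 give
$$|Y'|\le1,\qquad|Y_{s,t}|+|Y'_{s,t}|\le C\langle|x|\rangle_{s,t},\qquad|D^Y_{s,t}|\le C\langle|x|^2+|D|\rangle_{s,t}. \tag{11}$$
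Here $\langle\cdot\rangle_{s,t}$ denotes an average over finitely many backward translates of the pair $(s,t)$.

Set $\Xi_{s,t}=Y_sV_{s,t}+\int Y'_s(\iota)\mathbb A^{c_\iota}_{s,t}\,d\pi_\gamma$. For $s<u<t$,
$$\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=-D^Y_{s,u}V_{u,t}-\int Y'_{s,u}(\iota)\mathbb A^{c_\iota}_{u,t}\,d\pi_\gamma. \tag{12}$$
The paths $Y$ and $Z$ have bounded variation and $V$ is continuous. So the sums of $\Xi$ over dyadic partitions of $[s,t]$ converge to $\int_s^tY\,dV$. Telescoping over the dyadic levels gives the sewing principle: if (12) is bounded by $M|t-s|^\beta$ with $\beta>1$, then $\int_s^tY\,dV-\Xi_{s,t}$ is bounded by $CM|t-s|^\beta$. This holds both pathwise and in $L^p$.

**Proposition 1.** *Theorem 1(a) holds, and for $|t-s|\le1$,*
$$x_{s,t}=O(|t-s|^{1/2}),\qquad D_{s,t}=O(|t-s|),\qquad\int_s^tY\,dV=\Xi_{s,t}+O(|t-s|^{3/2}). \tag{13}$$

**Proof.** We adapt the a priori estimate of [10, Chapter 8]. Let $[\cdot]_\delta$ be the Hölder seminorm over $-\infty<s<t\le T$ with $t-s\le\delta\le1$. Its exponent is $2/5$ for $x$ and $Z$, and $4/5$ for $D$ and $\mathbb A$. Taking $V=Z^a$, put
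$$\mathcal N=1+[Z]_1+\Big(\iint[\mathbb A^{c_\iota}]_1\,d\pi_\gamma\,d\pi\Big)^{1/2}.$$
Kolmogorov's criterion for a path and its iterated integrals [10, Theorem 3.1] says that the bounds (10), for all $p$, imply bounds on all moments of these Hölder seminorms. Applying it to $(Z^{c_\iota},Z^a)$ and using Minkowski's inequality gives $\mathcal N=O(1)$.

Almost surely $\xi\in L^{10}_{\rm loc}$. By (2), $x_{s,t}$ and $D_{s,t}$ are then bounded by a random multiple of $|t-s|^{9/10}$. So $[x]_\delta$ and $[D]_\delta$ are finite and continuous in $\delta$, and they tend to zero as $\delta\to0$.

Integrate the sewing estimate over $\gamma$ and use (2), (11) and (12). This gives
$$[D]_\delta\le C\mathcal N^2+C\delta^{2/5}\big(\mathcal N[x]_\delta^2+\mathcal N[D]_\delta+\mathcal N^2[x]_\delta\big),\qquad[x]_\delta\le C\mathcal N+\delta^{2/5}[D]_\delta .$$
When $\delta^{2/5}\mathcal N$ is below a small constant, absorbing terms yields
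$$\frac{[x]_\delta}{\mathcal N}\le C+C(\delta^{2/5}\mathcal N)^2\Big(\frac{[x]_\delta}{\mathcal N}\Big)^2 .$$
Continuity in $\delta$ now gives $[x]_\delta\le C\mathcal N$ and $[D]_\delta\le C\mathcal N^2$ for $\delta=c\mathcal N^{-5/2}$. Splitting longer intervals bounds $[x]_1$ and $[D]_1$ by a power of $\mathcal N$. This proves Theorem 1(a).

By (10), (11) and Hölder's inequality, (12) is now $O(|t-s|^{6/5})$. Sewing in $L^p$ gives the first two bounds in (13). With these bounds, (12) is $O(|t-s|^{3/2})$ for either choice of $V$. Sewing again gives the third. ∎

Two consequences of (13) and Assumption 1 will be used below:
$$Y_s-\bar f_\gamma(x_s)=O(\psi(a)),\qquad Y'_s(\iota)-\bar Y'_\iota(x_s)=O(\psi(a)+\psi(a')), \tag{14}$$
$$\int_0^T|U_t-\bar F(x_t)|\,dt=O(\Delta_0). \tag{15}$$

### A.3 Convergence for General Noise

Here $x$ need not be adapted. We compare it with the Milstein scheme, in the spirit of [16], and telescope along a Hölder flow, as in [17].

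Fix $0\le s<t$, take $V=Z^a$, and let $a$ and $c'$ tend to zero with $\epsilon$. The operators of Section A.1 are uniformly bounded and converge strongly, because $\tilde\phi$ is continuous at $0$. Hence, in every $L^p$,
$$Z^a_{s,t}\to\Sigma W_{s,t},\qquad\mathbb A^{c'}_{s,t}-\mathbb E\mathbb A^{c'}_{s,t}\to\mathbb W_{s,t}:=\int_s^t\Sigma W_{s,u}\otimes\Sigma\,dW_u ,$$
where the last integral is an Itô integral. Since $R$ is integrable,
$$\mathbb E\mathbb A^{c'}_{s,t}=\int_{\max(s,a)}^t\int_{\max(s,c')}^uR_\epsilon(u'-c'-u+a)\,1_{u'\le u}\,du'\,du=(t-s)\Psi(a-c')+o(1),$$
where the inner integral is zero if its range is empty.

Let $t_j=j\delta$ be a partition of $[0,T]$, and define
$$\mathcal T_j(y)=y+(\bar F+S)(y)\,\delta+A(y)\Sigma W_{t_j,t_{j+1}}+A'(y)\mathbb W_{t_j,t_{j+1}},$$
where $A'(z\otimes z')=DA[Az]z'$. The delays tend to zero in $\pi$-measure. Integrating (13) over $\gamma$ and using (14) and (15), we find that $d_j=x_{t_{j+1}}-\mathcal T_j(x_{t_j})$ satisfies
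$$\limsup_{\epsilon\to0}\|d_j\|_2\le C\delta^{3/2}.$$

Put $\mathcal T_{j,l}=\mathcal T_{l-1}\circ\dots\circ\mathcal T_j$. The coefficients of the scheme are bounded and Lipschitz. The Burkholder and Gronwall inequalities give, uniformly in $\delta$,
$$\max_l|\mathcal T_{j,l}(y)-\mathcal T_{j,l}(y')|=O(|y-y'|),\qquad\max_l|\mathcal T_{0,l}(x_0)-X_{t_l}|=O(\sqrt\delta).$$
By Kolmogorov's criterion, on any fixed ball the maps $\mathcal T_{j,l}$, $l\ge j$, have a common $5/6$-Hölder constant $H_j=O(1)$.

If the ball is large, it contains all the points $x_{t_j}$ and $\mathcal T_j(x_{t_j})$ with probability close to one, uniformly in $\epsilon$ and $\delta$. On that event, telescoping gives
$$\max_l|x_{t_l}-\mathcal T_{0,l}(x_0)|\le\sum_jH_{j+1}|d_j|^{5/6}.$$
As $\epsilon\to0$, the expectation of the right side has upper limit at most $C\delta^{1/4}$. Both $x$ and $X$ have Hölder norms that are $O(1)$. Letting $\delta\to0$ and then enlarging the ball proves Theorem 1(b).

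### A.4 The Rate for Causal Noise

Let $\mathcal F_t$ be generated by the increments of $W$ before time $t$. For $c\ge0$ with $\phi_\epsilon(c)\ne0$, put
$$\mathsf e=\phi_\epsilon(c)/|\phi_\epsilon(c)|,\qquad V_t=\mathsf eW_{\max(t-a,0)-c},\qquad I_t=\int_0^tY\,dV .$$
The stochastic Fubini theorem and integration by parts give
$$\int_0^tY\,dZ^a=\int I_t\,|\phi_\epsilon(c)|\,dc .$$
Let $\ell=a+c$ and $\Phi(t)=\int_{-\infty}^t\phi_\epsilon$, and put $s_{\gamma,c}=\int\bar Y'_\iota\big(\Phi(\ell-c_\iota)\mathsf e^*\big)\,d\pi_\gamma$. We claim that
$$\sup_{t\le T}\Big|I_t-\int_0^t\bar f_\gamma(x_u)\mathsf e\,dW_u-\int_0^ts_{\gamma,c}(x_u)\,du\Big|=O(\psi(\ell)+\Delta_0). \tag{16}$$

If $\ell\ge1$, each term is $O(1)$. For $I$ this follows from $I_{s,t}=O(|t-s|^{1/2})$ and Kolmogorov's criterion. So let $\ell<1$, and use the mesh $t_j=j\ell$, which depends on $(\gamma,c)$.

*Complete blocks.* Let $j\ge1$. Apply (13) on $[t_j,t_{j+1}]$. Expand $Y_{t_j}$ to first order around $(x_{t_{j-1}},\dots,x_{t_{j-1}})$, and apply the bound on $D$ on each interval $[t_{j-1},t_j-b_i]$. Using (14) and $V_{t_j,t_{j+1}}=\mathsf eW_{t_{j-1},t_j}$, we obtain
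$$I_{t_j,t_{j+1}}=\bar f_\gamma(x_{t_{j-1}})\mathsf eW_{t_{j-1},t_j}+\int\bar Y'_\iota(x_{t_{j-1}})\,\mathbb B_j(\iota)\,d\pi_\gamma+O(\ell^{3/2}+\ell\Delta_0),$$
where
$$\mathbb B_j(\iota)=\int_{t_j}^{t_{j+1}}(Z_{t-c_\iota}-Z_{t_{j-1}-a'})\otimes dV_t=O(\ell).$$

The variable $\mathbb B_j$ is $\mathcal F_{t_{j+1}}$-measurable. It is an integral of products of a Gaussian variable with an increment of $W$ taken after $t_{j-1}$. Its conditional mean given $\mathcal F_{t_{j-1}}$ therefore equals its mean, which is
$$\mathbb E\,\mathbb B_j=\int_{t_j}^{t_{j+1}}\!\int_{u\ge\max(0,\,t_{j-1}-a')}1_{u\le t-c_\iota}\,\phi_\epsilon(u-t+\ell)\,\mathsf e^*\,du\,dt=\ell\,\Phi(\ell-c_\iota)\,\mathsf e^* .$$
The lower limit plays no role, because the integrand vanishes unless $u\ge t-\ell\ge t_{j-1}$.

We now sum over $j$.

- The centered second-order terms form martingale differences along even $j$ and along odd $j$. By Burkholder's inequality their partial sums have maximum $O(\sqrt\ell)$.
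- The remainders sum to $O(\sqrt\ell+\Delta_0)$.
- The first-order terms and the means are Riemann sums for the two integrals in (16). Their errors are $O(\sqrt\ell)$, apart from at most two blocks at the end.

*Boundary blocks.* The modulus of continuity of $W$ at scale $\ell$ is $O(\psi(\ell))$. This controls the end blocks of the Riemann sums. It also controls the first term in
$$I_{t_j,t}=Y_{t_j}V_{t_j,t}+\int_{t_j}^tY_{t_j,u}\,dV_u,\qquad t\in[t_j,t_{j+1}],\quad j\ge0 .$$
By (13), the last integral has increments $O(\ell^{1/2}|t-t'|^{1/2})$. Its supremum over one block is therefore $O(\ell)$, and the maximum over all blocks is $O(\sqrt\ell)$. This proves (16).

Finally, integrate (16) against $|\phi_\epsilon(c)|\,dc\,\pi(d\gamma)$. We have
$$\int\phi_\epsilon=\Sigma,\qquad\int\Phi(t+c)\,\phi_\epsilon(c)^*\,dc=\Psi(t).$$
Together with (15) and the subadditivity of $\psi$, these give
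$$\sup_{t\le T}\Big|x_t-x_0-\int_0^t(\bar F+S)(x_u)\,du-\int_0^tA(x_u)\Sigma\,dW_u\Big|=O\Big(\Delta_0+\int\psi\,|\phi_\epsilon|\Big).$$
Subtracting the equation for $X$ and applying the Burkholder and Gronwall inequalities proves Theorem 1(c). ∎
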